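\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\date{}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\hT}{\widehat{\mathcal{T}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\centerline{\bf Kantorovich problems over an arbitrary space of parameters:}
\centerline{\bf measurability of costs, plans and potentials}

\vskip .2in
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\bf Abstract.}
We consider Kantorovich problems whose marginals and cost function depend measurably on a point of an arbitrary measurable space $(T,\cT)$. Suppose that the cost function is lower semicontinuous in one variable and the corresponding marginals are Radon. We prove that the transportation cost and suitably chosen optimal plans are measurable with respect to the $\sigma$-algebra of bi-Souslin sets over $\cT$, and that no smaller $\sigma$-algebra has either property. In particular, the theorem of Bogachev and Malofeev on Borel dependence holds for Souslin spaces, which answers their question, but fails for a coanalytic set of parameters. In the finite case the transportation cost remains measurable for cost functions of the first Baire class, but not of the second. Finally, for an arbitrary measurable cost function, potentials that exist for every value of the parameter can be chosen jointly measurable precisely when the transportation cost is measurable.

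\section{Introduction}

Let $(X,\cA,\mu)$ and $(Y,\cB,\nu)$ be probability spaces. A plan is a probability measure on $\cA\otimes\cB$ with marginals $\mu$ and $\nu$, and the set of plans is denoted by $\Pi(\mu,\nu)$. For a measurable cost function $h\ge0$, the Kantorovich problem asks for the transportation cost
$$
K_h(\mu,\nu)=\inf_{\sigma\in\Pi(\mu,\nu)}\int h\,d\sigma
$$
and for the optimal plans, at which the infimum is attained. The dual problem asks for potentials, that is, functions with $\varphi(x)+\psi(y)\le h(x,y)$ whose sum has the largest possible integral; see \cite{Kel}, \cite{V}.

Now let $\mu_t$, $\nu_t$ and $h_t=h(t,\cdot,\cdot)$ depend measurably on a point $t$ of a measurable space $(T,\cT)$, and put $K(t)=K_{h_t}(\mu_t,\nu_t)$. One would like to know whether $K$ is measurable and whether solutions can be chosen measurably in~$t$. No measure is given on $T$, so the solutions are required for every~$t$.

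A fixed continuous cost function on Polish spaces is treated by Villani \cite{V}. Universally measurable selections were obtained by Dedecker, Prieur and Raynaud de Fitte \cite{DePR}. Zhang \cite{Zhang} considered variable continuous cost functions, together with a duality that holds for almost all values of the parameter. Our starting point is the paper of Bogachev and Malofeev \cite{BM}. Their Theorem~4.2 states that if $T$ is a Souslin space, $h$ and $K$ are finite and every $h_t$ is lower semicontinuous, then $K$ is Borel and there is a Borel family of optimal plans. Its proof is given for Polish or Luzin spaces $X$ and $Y$. For Souslin $X$ and $Y$ they obtain only a weaker measurability, and in \cite[Remark~5.12]{BM} they ask whether the theorem extends to this case. The same remark points out that arbitrary spaces $(T,\cT)$ are covered only for continuous cost functions. Density constraints, nonlinear functionals and continuous dependence were studied later in \cite{BDM}, \cite{BM22}, \cite{BP}; see the survey \cite{B22}. Recently Toneian \cite{Ton} showed that $K$ need not be Borel for a Borel cost function, and selected optimal plans and maps for almost all values of the parameter.

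We remove all assumptions on $T$ and $X$. The space $Y$ may be any Hausdorff space on which the measures $\nu_t$ are Radon, semicontinuity is needed only in~$y$, and infinite values are allowed. The answer is given by the $\sigma$-algebra $\hT$ of those sets which, along with their complements, are obtained from $\cT$ by the Souslin operation. The cost $K$ and suitable optimal plans are $\hT$-measurable (Theorem~\ref{t1}). Conversely, every $\hT$-measurable function with values in $[0,1]$ is the transportation cost of such a problem (Theorem~\ref{t2}). Hence the conclusion of \cite[Theorem~4.2]{BM} holds over $(T,\cT)$ exactly when $\hT=\cT$. We then go beyond semicontinuity. Theorem~\ref{t3} locates the level of the Borel hierarchy up to which $K$ is measurable. Theorem~\ref{t4} settles the selection of potentials with no regularity of $h$ at all.

Several of our tools are borrowed. The Arsenin--Kunugui theorem is used to select plans in \cite{BM} and \cite{Ton}; we apply a form of it to the sublevel sets of the cost functional as well. Bi-Souslin (bianalytic) sets are a classical notion, see \cite{Del}. The passage from semicontinuity in one variable to semicontinuity of the integral is familiar from the theory of Young measures \cite{CRFV}. Our counterexamples encode a minimization problem by rotations of the circle, as in \cite{Ton}. The key lemma for potentials is a parametric form of Kellerer's duality theorem for sets~\cite{Kel}, and the use of convex combinations follows \cite{DS} and~\cite{BS}.

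The results are stated in Section~3. The primal problem is treated in Section~4 and the dual problem in Section~5. Section~6 contains examples showing that the hypotheses are sharp.

\section{Notation and terminology}

A Souslin space is a Hausdorff continuous image of a Polish space. Souslin subsets of Polish spaces are called analytic, and their complements coanalytic. The Borel $\sigma$-algebra of a space $Y$ is $\cB(Y)$, and $\cP(Y)$ is the space of Borel probability measures with the weak topology. A measure is Radon if it is inner regular with respect to compact sets. A family of measures $m_t$ is $\cT$-measurable if $t\mapsto m_t(A)$ is $\cT$-measurable for every measurable set~$A$. On a completely regular Souslin space $Y$ all Borel measures are Radon, and this notion agrees with measurability of the mapping into $\cP(Y)$; see \cite{B07} and \cite[Section~2]{BM}. Sections of sets are denoted by subscripts.

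We put $C=\{0,1\}^\N$ and write $\lambda$ for Lebesgue measure on the circle $\bS=\mathbb R/\mathbb Z$. A measurable function on a product of measurable spaces involves only countably many sets in each factor. It is therefore a Borel function of measurable mappings of the factors to~$C$.

For a finite sequence $s$ of natural numbers, $|s|$ is its length and $sj$ is its extension by~$j$. The class $\cS(\cT)$ consists of all sets $\bigcup_{\alpha\in\N^\N}\bigcap_k A_{\alpha|k}$ with $A_s\in\cT$. The scheme can be taken monotone, that is, $A_\emptyset=T$ and $A_{sj}\subset A_s$. Equivalently, these sets are the preimages of analytic sets under measurable mappings $T\to C$, and one mapping serves for countably many sets. It follows that for a Polish space $Q$ the projection to $T$ of any set in $\cT\otimes\cB(Q)$ belongs to $\cS(\cT)$. Complements of sets in $\cS(\cT)$ will be called co-Souslin. Both classes are closed under countable unions and intersections, so
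$$
\hT=\{A\subset T\colon A\in\cS(\cT),\ T\setminus A\in\cS(\cT)\}
$$
is a $\sigma$-algebra, and $\cT\subset\hT\subset\cS(\cT)$. The Souslin operation is idempotent, hence $\cS(\hT)=\cS(\cT)$ and the same construction applied to $\hT$ returns $\hT$. We have $\hT=\cT$ for the Borel $\sigma$-algebra of a Souslin space, by Luzin's separation theorem, and for the $\sigma$-algebra of a complete $\sigma$-finite measure.

Write $(\varphi\oplus\psi)(x,y)=\varphi(x)+\psi(y)$. Let $K_h(\mu,\nu)<\infty$. Following \cite{BS}, we call measurable functions $\varphi,\psi$ with values in $[-\infty,\infty)$ \emph{potentials} if $\varphi\oplus\psi\le h$ everywhere and
$$
\int\varphi\oplus\psi\,d\sigma=K_h(\mu,\nu)\quad\text{for every plan $\sigma$ of finite cost.}
$$
Then $\varphi\oplus\psi=h$ almost everywhere with respect to every optimal plan. If $h\in L^1(\mu\otimes\nu)$, then by Fubini's theorem potentials are integrable and solve the usual dual problem.

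Put $\varphi^R=\max(-R,\min(\varphi,R))$. The function $\varphi^R\oplus\psi^R$ lies between $0$ and $\varphi\oplus\psi$. Hence it does not exceed $h$ wherever $\varphi\oplus\psi\le h$. Moreover, if $\varphi\oplus\psi$ is integrable with respect to a plan $\sigma$, then
\begin{equation}\label{trunc}
\int\varphi\oplus\psi\,d\sigma=\lim_{R\to\infty}\Bigl(\int\varphi^R\,d\mu+\int\psi^R\,d\nu\Bigr).
\end{equation}
In particular, this integral is at most $K_h(\mu,\nu)$ if $\varphi\oplus\psi\le h$ everywhere.

\section{Kantorovich problems with a parameter}

Throughout, $(T,\cT)$ and $(X,\cA)$ are arbitrary measurable spaces and $Y$ is a Hausdorff space. We are given $\cT$-measurable families of probability measures $\mu_t$ on $\cA$ and of Radon probability measures $\nu_t$ on $\cB(Y)$. The cost function
$$
h\colon T\times X\times Y\to[0,+\infty]
$$
is $\cT\otimes\cA\otimes\cB(Y)$-measurable, and $K(t)=K_{h_t}(\mu_t,\nu_t)$.

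\begin{theorem}\label{t1}
Suppose that $y\mapsto h(t,x,y)$ is lower semicontinuous for all $t$ and~$x$.

{\rm(i)} The function $K$ is $\hT$-measurable, and there is a $\hT$-measurable family $\sigma_t\in\Pi(\mu_t,\nu_t)$ such that $\sigma_t$ is optimal for $h_t$ for every $t\in T$.

{\rm(ii)} If $\cA$ and $\cB(Y)$ are countably generated, there are countably many such families $\sigma^n_t$ with the following property: for each $t$, every optimal plan is the limit, on all measurable rectangles, of a sequence of plans from $\{\sigma_t^n\}$.

{\rm(iii)} If $y\mapsto h(t,x,y)$ is continuous for all $t$ and $x$, then {\rm(i)} and {\rm(ii)} hold with $\cT$ in place of $\hT$.
\end{theorem}

The question raised in \cite{BM} thus has a positive answer.

\begin{corollary}\label{c1}
Let $T$ be a Souslin space and let $X,Y$ be completely regular Souslin spaces. Let $h$, $t\mapsto\mu_t$ and $t\mapsto\nu_t$ be Borel, with $h$ lower semicontinuous in~$y$. Then $K$ is Borel, and there are Borel mappings $t\mapsto\sigma^n_t\in\cP(X\times Y)$ whose values at each $t$ form a weakly dense subset of the set of optimal plans.
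\end{corollary}

The $\sigma$-algebra $\hT$ cannot be made smaller, whatever the space $(T,\cT)$.

\begin{theorem}\label{t2}
Let $X=Y=\bS$ and $\mu_t=\nu_t=\lambda$. For every $\hT$-measurable function $k\colon T\to[0,1]$ there is a bounded $\cT\otimes\cB(\bS^2)$-measurable cost function, lower semicontinuous in $(x,y)$, such that $K=k$, the optimal plan $\sigma_t$ is unique for each $t$, and $k(t)$ is a Borel function of $\sigma_t$. The same plans are the unique optimal plans for another such cost function, for which $K\equiv0$.
\end{theorem}

\begin{corollary}\label{c2}
For a measurable space $(T,\cT)$ the following are equivalent:

{\rm(a)} $\hT=\cT$;

{\rm(b)} $K$ is $\cT$-measurable in every problem satisfying the hypotheses of Theorem~{\rm\ref{t1}};

{\rm(c)} every such problem has a $\cT$-measurable family of optimal plans.

\noindent
All three fail for some coanalytic set $T\subset[0,1]$ with its Borel $\sigma$-algebra.
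\end{corollary}

For the measurability of $K$ alone, much less than semicontinuity is needed.

\begin{theorem}\label{t3}
Suppose that $h$ and $K$ are finite and that $\{y\colon h(t,x,y)<c\}$ is an $F_\sigma$-set for all $t$, $x$ and~$c$. Then $K$ is $\hT$-measurable.
\end{theorem}

The condition holds if $h$ is lower semicontinuous in $y$ or of the first Baire class in~$y$. If $Y$ is metrizable, it also holds for $h$ upper semicontinuous in~$y$. In the next theorem the cost function is merely measurable and may take infinite values.

\begin{theorem}\label{t4}
Suppose that for every $t$ we have $K(t)<\infty$ and the problem $(h_t,\mu_t,\nu_t)$ has potentials; the latter is automatic if $h$ is finite. Then the following are equivalent:

{\rm(a)} $K$ is $\hT$-measurable;

{\rm(b)} there are a $\hT\otimes\cA$-measurable function $\varphi$ and a $\hT\otimes\cB(Y)$-measurable function $\psi$ such that $\varphi(t,\cdot)$ and $\psi(t,\cdot)$ are potentials for every $t\in T$.
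\end{theorem}

Combining this with Theorem~\ref{t3}, we obtain a dual counterpart of \cite[Theorem~4.2]{BM}.

\begin{corollary}
In the situation of Corollary~{\rm\ref{c1}}, let $h$ and $K$ be finite. Then there are Borel functions $\varphi$ on $T\times X$ and $\psi$ on $T\times Y$ such that $\varphi(t,x)+\psi(t,y)\le h(t,x,y)$ everywhere and, for every $t$, equality holds almost everywhere with respect to every optimal plan.
\end{corollary}

\section{Auxiliary results and proofs}

We shall use the following known results. The first is the reduction theorem \cite[Theorem~35.1]{Kech}.

\vskip .1in
{\bf Theorem A.} {\it For any coanalytic sets $G_n$ in a Polish space there are disjoint coanalytic sets $D_n\subset G_n$ with $\bigcup_nD_n=\bigcup_nG_n$.}
\vskip .1in

The second is due to Hurewicz and Saint Raymond, see \cite[Section~35.G]{Kech}. It is needed only for Theorem~\ref{t3}.

\vskip .1in
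{\bf Theorem B.} {\it For a Borel set $B\subset C\times C$, the set of $\xi$ such that $B_\xi$ is $\sigma$-compact is coanalytic. If all sections $B_\xi$ are $\sigma$-compact, then $B$ is a countable union of Borel sets with compact sections.}
\vskip .1in

The third is the standard selection theorem, see \cite[Chapter~III]{CV}.

\vskip .1in
{\bf Theorem C.} {\it Let $M_t$ be nonempty closed subsets of a compact metric space such that $\{t\colon M_t\cap D\ne\emptyset\}\in\cT$ for every closed set~$D$. Then there is a sequence of $\cT$-measurable selections whose values are dense in $M_t$ for each~$t$.}
\vskip .1in

The fourth is \cite[Theorem~2]{BS}. Its last assertion follows from the first by (\ref{trunc}).

\vskip .1in
{\bf Theorem D.} {\it If $X,Y$ are Polish, $h\ge0$ is a finite Borel function and $K_h(\mu,\nu)<\infty$, then potentials exist, and $K_{\min(h,n)}(\mu,\nu)\to K_h(\mu,\nu)$.}
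\vskip .1in

Part (iii) of our first lemma is the Arsenin--Kunugui projection theorem in a form valid for every measurable space.

\begin{lemma}\label{l1}
Let $Q$ be a compact metric space.

{\rm(i)} If co-Souslin sets $G_n$ cover $T$, then $T$ has a partition into sets $D_n\subset G_n$ belonging to $\hT$.

{\rm(ii)} A mapping $T\to Q$ with graph in $\cT\otimes\cB(Q)$ is $\hT$-measurable.

{\rm(iii)} If $B\in\cT\otimes\cB(Q)$ has $\sigma$-compact sections $B_t$, then its projection to $T$ belongs to $\hT$.
\end{lemma}

\begin{proof}
(i) Pull back the sets given by Theorem~A. We obtain a partition of $T$ into co-Souslin sets, and the complement of each of them is the union of the others.

(ii) The preimages of a Borel set and of its complement are both projections of measurable sets.

(iii) Write $B_t=B'_{e(t)}$, where $e\colon T\to C$ is measurable and $B'\subset C\times Q$ is a nonempty Borel set. It suffices to find an analytic set $N\subset C$ that contains all $c$ with $B'_c=\emptyset$ and no $c$ for which $B'_c$ is nonempty and $\sigma$-compact. Indeed, $e^{-1}(N)$ is then the complement of the projection.

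Let $B'=\rho(\N^\N)$ with $\rho$ continuous. For a basic open set $O\subset\N^\N$ let $L^O_c$ be the closure of the section $\rho(O)_c$. If $B'_c$ is nonempty and $\sigma$-compact, then Baire's theorem in $\rho^{-1}(\{c\}\times Q)$ gives $O$ with $\emptyset\ne L^O_c\subset B'_c$.

Fix $O$ and a base $U_1,U_2,\dots$ of $Q$. The sets $G_n=\{c\colon U_n\cap\rho(O)_c=\emptyset\}$ are coanalytic. Reduce the sets $B'$, $G_1\times U_1$, $G_2\times U_2,\dots$ to disjoint coanalytic sets $D_0,D_1,D_2,\dots$ by Theorem~A. For $n\ge1$ let $A_n$ be the projection to $C$ of the complement of $\bigcup_{j\ne n}D_j$; this set is analytic. Let $N^O$ consist of all $c$ such that the sets $U_n$ with $c\in A_n$ cover~$Q$. By the compactness of $Q$, the set $N^O$ is analytic.

If $L^O_c\subset B'_c$, then the sections $(D_j)_c$ form a partition of $Q$. In this case $c\in A_n$ means that $(D_n)_c\neq\emptyset$, which implies $U_n\cap L^O_c=\emptyset$. Thus $c\notin N^O$ if $\emptyset\ne L^O_c\subset B'_c$, while $c\in N^O$ if $B'_c=\emptyset$. We take $N=\bigcap_ON^O$.
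\end{proof}

Part (ii) has a converse. Its proof is the constructive proof of Luzin's separation theorem, carried out for each $t$ separately.

\begin{lemma}\label{l2}
Every $\hT$-measurable function $k\colon T\to[0,1]$ has the form $k=\kappa\circ s$, where $\kappa\colon C\to[0,1]$ is Borel and $s\colon T\to C$ has graph in $\cT\otimes\cB(C)$.
\end{lemma}

\begin{proof}
First let $k=\one_A$. Take monotone schemes $(U_p)$ and $(V_q)$ in $\cT$ that produce $A$ and $T\setminus A$. For fixed $t$ consider the following equations for unknowns $\omega(p,q)\in\{0,1\}$, where $|p|=|q|$:
$$
\omega(p,q)=\begin{cases}0,&t\notin U_p,\\ 1,&t\in U_p\setminus V_q,\\ \max_i\min_j\omega(pi,qj),&t\in U_p\cap V_q.\end{cases}
$$
The pairs with $t\in U_p\cap V_q$ form a tree. It has no infinite branch, since $t$ does not lie in both $A$ and $T\setminus A$. By well-founded recursion the system has exactly one solution $s(t)$, which we regard as a point of~$C$. Each equation defines a set in $\cT\otimes\cB(C)$, so the graph of $s$ is measurable.

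Let $t\in\bigcap_nU_{\alpha|n}$ and suppose that $\omega(\emptyset,\emptyset)=0$. The equality $\omega(\alpha|n,q)=0$ forces $t\in V_q$ and $\omega(\alpha|n+1,qj)=0$ for some~$j$. By induction we obtain $\beta$ with $t\in\bigcap_nV_{\beta|n}$, a contradiction. Similarly, let $t\in\bigcap_nV_{\beta|n}$. The equality $\omega(p,\beta|n)=1$ forces $t\in U_p$ and $\omega(pi,\beta|n+1)=1$ for some $i$, so $\omega(\emptyset,\emptyset)=1$ is impossible. Thus $\one_A(t)=\omega(\emptyset,\emptyset)$ is a coordinate of $s(t)$.

In general, take the product of the mappings constructed for the sets $\{k>r\}$ with rational~$r$, and identify $C^\N$ with~$C$.
\end{proof}

We now transfer the problem to the Cantor space. Choose measurable mappings $f\colon X\to C$, $g\colon Y\to C$ and a $\cT\otimes\cB(C^2)$-measurable function $H\ge0$ such that
$$
h(t,x,y)=H(t,f(x),g(y)).
$$
If $h$ is finite, we take $H$ finite. If $\cA$ and $\cB(Y)$ are countably generated, we take $f$ and $g$ that generate them. Put
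$$
\mu'_t=\mu_t\circ f^{-1},\quad \nu'_t=\nu_t\circ g^{-1},\quad \Pi_t=\Pi(\mu'_t,\nu'_t),
$$
$$
I(t,\pi)=\int H_t\,d\pi,\qquad I_n(t,\pi)=\int\min(H_t,n)\,d\pi .
$$
The sets $\Pi_t$ are closed in the compact metrizable space $P=\cP(C^2)$. By the monotone class theorem, the functions $I$, $I_n$ and the set $\Gamma=\{(t,\pi)\colon\pi\in\Pi_t\}$ are $\cT\otimes\cB(P)$-measurable. If $U$ is $\mu'_t$-measurable and $V$ is $\nu'_t$-measurable, then
\begin{equation}\label{rect}
\pi\mapsto\pi(U\times V)\quad\text{is continuous on }\Pi_t.
\end{equation}
Indeed, approximating $U$ and $V$ in measure by clopen sets approximates this function uniformly on $\Pi_t$.

Let $[\xi]_n$ be the cylinder of length $n$ containing $\xi\in C$. For $A\in\cA$ put
$$
p_A(t,\xi)=\limsup_{n\to\infty}\frac{\mu_t(A\cap f^{-1}[\xi]_n)}{\mu_t(f^{-1}[\xi]_n)},\qquad 0/0=0 .
$$
This function is jointly measurable. By the martingale convergence theorem, $p_A(t,f(\cdot))$ is the conditional $\mu_t$-probability of $A$ given~$f$. Define $q_B(t,\eta)$ for $B\in\cB(Y)$ in the same way from $\nu_t$ and~$g$.

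\begin{lemma}\label{l3}
For every $\pi\in\Pi_t$ there is a plan $\ell_t\pi\in\Pi(\mu_t,\nu_t)$ such that
\begin{equation}\label{lift}
\ell_t\pi\bigl((A\times B)\cap(f\times g)^{-1}(D)\bigr)=\int_Dp_A(t,\xi)\,q_B(t,\eta)\,\pi(d\xi\,d\eta)
\end{equation}
for all $A\in\cA$, $B\in\cB(Y)$, $D\in\cB(C^2)$. Its image under $f\times g$ is $\pi$, and $K(t)=\inf_{\pi\in\Pi_t}I(t,\pi)$. If a family $\pi_t\in\Pi_t$ is measurable with respect to a $\sigma$-algebra containing $\cT$, then so is $\ell_t\pi_t$.
\end{lemma}

\begin{proof}
Formula (\ref{lift}) with $D=C^2$ defines a nonnegative additive function $\sigma$ with marginals $\mu_t,\nu_t$ on the algebra generated by rectangles. It is countably additive by an argument from \cite{MRN}, which we recall. Let sets $E_n$ of this algebra decrease to~$\emptyset$. As $\nu_t$ is Radon, $E_n$ contains a finite union $D_n$ of rectangles with compact second sides such that $\sigma(E_n\setminus D_n)<\eps2^{-n}$. The projections of $D_1\cap\dots\cap D_n$ to $X$ belong to $\cA$, and they decrease to $\emptyset$ by compactness. Hence $\sigma(D_1\cap\dots\cap D_n)\to0$ and $\lim_n\sigma(E_n)\le\eps$.

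Let $\ell_t\pi$ be the extension of $\sigma$. Since $p_{A\cap f^{-1}(U)}=\one_Up_A$ almost everywhere, and likewise for $q$, formula (\ref{lift}) holds for rectangles $D$, hence for all~$D$. Taking $A=X$ and $B=Y$ shows that the image is $\pi$. Conversely, the image of any plan lies in $\Pi_t$ and has the same cost, which gives the formula for $K$. The last assertion is clear on rectangles and follows in general by the monotone class theorem.
\end{proof}

\begin{lemma}\label{l4}
Fix $t$ and a Borel set $B\subset C^2$, and let $B^x=\{y\colon(f(x),g(y))\in B\}$. If all sets $B^x$ are closed, then $\pi\mapsto\pi(B)$ is upper semicontinuous on $\Pi_t$. If they are $F_\sigma$-sets, this function is the supremum of a sequence of upper semicontinuous functions.
\end{lemma}

\begin{proof}
First let $D\subset C^2$ be a Borel set such that $D_\xi$ is compact for all $\xi$ in a set $S$ of outer $\mu'_t$-measure~$1$. Put
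$$
D^n=\bigcup_V\{\xi\colon D_\xi\cap V\ne\emptyset\}\times V,
$$
where $V$ runs over the cylinders of length $n$. The first factors are analytic, so $\pi(D^n)$ is continuous on $\Pi_t$ by (\ref{rect}). The sets $D^n$ decrease to a set $D^\infty$ whose sections are the closures of the sections of $D$. The projection of $D^\infty\setminus D$ is analytic and does not meet $S$, hence it has measure zero. Thus $\pi(D)=\inf_n\pi(D^n)$ is upper semicontinuous on $\Pi_t$.

By Luzin's theorem there are compact sets $Y_j\subset Y$ with $\nu_t(Y_j)>1-1/j$ on which $g$ is continuous. Let $B(j)=B\cap(C\times g(Y_j))$. Then $0\le\pi(B)-\pi(B(j))\le1/j$ on $\Pi_t$. The section of $B(j)$ at $f(x)$ is $g(B^x\cap Y_j)$, and $f(X)$ has outer measure~$1$.

In the closed case these sections are compact, and the first assertion follows by uniform approximation. In the $F_\sigma$ case they are $\sigma$-compact. By Theorem~B the sections of $B(j)$ are then $\sigma$-compact over a Borel set $S$ of full measure, and $B(j)\cap(S\times C)$ is an increasing union of Borel sets with compact sections. This gives the second assertion.
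\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}]
By Lemma~\ref{l4} the functions $\pi\mapsto\pi(H_t>c)$ are lower semicontinuous on $\Pi_t$. By Fatou's lemma so is
$$
I(t,\pi)=\int_0^\infty\pi(H_t>c)\,dc .
$$
Therefore the set $M_t$ of its minimizers in $\Pi_t$ is nonempty and compact.

For (i) and (ii) we may replace $\cT$ by $\hT$, so let $\cT=\hT$. The set $\{K\le c\}$ is the projection of $\Gamma\cap\{I\le c\}$, which has compact sections. By Lemma~\ref{l1}(iii), $K$ is measurable. For a closed set $D\subset P$, the set $\{t\colon M_t\cap D\ne\emptyset\}$ is the projection of
$$
\{(t,\pi)\in\Gamma\colon\pi\in D,\ I(t,\pi)\le K(t)\},
$$
so it is measurable for the same reason. Theorem~C gives measurable selections $\pi^n_t$ dense in $M_t$. By Lemma~\ref{l3} the plans $\sigma^n_t=\ell_t\pi^n_t$ are optimal and measurable in $t$. If $f$ and $g$ generate the $\sigma$-algebras, then every plan is determined by its image under $f\times g$, and (ii) follows from (\ref{rect}).

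For (iii) we keep the original $\cT$. The first paragraph applies to both $\min(h,n)$ and $n-\min(h,n)$, so $I_n(t,\cdot)$ is continuous on $\Pi_t$. For closed $D\subset P$ the pairs of marginals of measures in $D$ form a compact set. Hence $T_D=\{t\colon\Pi_t\cap D\ne\emptyset\}$ belongs to $\cT$. By Theorem~C there are $\cT$-measurable selections $\rho^j_t$ on $T_D$ that are dense in $\Pi_t\cap D$. Since the continuous functions $I_n(t,\cdot)$ increase to $I(t,\cdot)$ on this compact set, the function
$$
K^D(t):=\min_{\pi\in\Pi_t\cap D}I(t,\pi)=\sup_n\inf_jI_n(t,\rho^j_t)
$$
is $\cT$-measurable on $T_D$. In particular, so is $K=K^P$. Finally,
$$
\{t\colon M_t\cap D\ne\emptyset\}=\{t\in T_D\colon K^D(t)=K(t)\}\in\cT,
$$
and we conclude as before.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c1}]
Here $\hT=\cB(T)$. The Borel $\sigma$-algebras of Souslin spaces are countably generated, and that of their product is the product $\sigma$-algebra. Every open set in $X\times Y$ is a countable union of open rectangles, so convergence on rectangles implies weak convergence. Thus Theorem~\ref{t1} applies.
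\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}]
Take $s$ and $\kappa$ from Lemma~\ref{l2}, embed $C$ in $\bS$, and extend $\kappa$ by zero. Put
$$
h(t,x,y)=\begin{cases}\kappa(y-x),&y-x=s(t),\\2,&y-x\ne s(t).\end{cases}
$$
This function is measurable because the graph of $s$ is measurable. For fixed $t$ it equals $k(t)\le1$ on the closed set $\{y-x=s(t)\}$ and $2$ elsewhere, so it is lower semicontinuous. Exactly one plan $\sigma_t$ is concentrated on this set, namely the image of $\lambda$ under $x\mapsto(x,x+s(t))$. It is the unique optimal plan, and
$$
K(t)=k(t)=\int\kappa(y-x)\,\sigma_t(dx\,dy).
$$
For the last assertion take the indicator of the set $\{y-x\ne s(t)\}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c2}]
By Theorem~\ref{t1}, (a) implies (b) and (c). Theorem~\ref{t2}, applied to indicators of sets in $\hT$, gives both converses. There exist disjoint coanalytic sets $G_0,G_1\subset[0,1]$ that are not separated by a Borel set \cite[Section~35.A]{Kech}. In $T=G_0\cup G_1$ each of them is the trace of an analytic set, so $G_0\in\hT\setminus\cB(T)$.
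\end{proof}

\begin{proof}[Proof of Theorem~\ref{t3}]
Fix $t$. By Lemma~\ref{l4} each function $\pi\mapsto\pi(H_t\ge c)$ is the infimum of a sequence of lower semicontinuous functions on $\Pi_t$. The same is then true of
$$
I_n(t,\pi)=\inf_{l\in\N}\;2^{-l}\sum_{i=0}^{n2^l-1}\pi(H_t\ge i2^{-l}).
$$
Hence the sets $\Gamma\cap\{I_n<c\}$ have $\sigma$-compact sections. By Lemma~\ref{l1}(iii) the functions $t\mapsto\inf_{\Pi_t}I_n(t,\cdot)$ are $\hT$-measurable. They converge to $K$ by Theorem~D applied on $C\times C$.
\end{proof}

\section{Potentials depending on a parameter}

Here we prove Theorem~\ref{t4}. Replacing $\cT$ by $\hT$, we assume throughout this section that $\cT=\hT$.

Let $Z=C_1\sqcup C_2$ be the disjoint union of the two factors of $C\times C$. Let $m_t$ be the measure of total mass $2$ on $Z$ equal to $\mu'_t$ on $C_1$ and to $\nu'_t$ on $C_2$. A set $N\subset Z$ \emph{covers} a set $E\subset C_1\times C_2$ if every point of $E$ has a coordinate in $N$. For Borel $E$ put
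$$
\theta_t(E)=\sup_{\pi\in\Pi_t}\pi(E).
$$
Let $W$ be the countable set of continuous functions on $Z$ taking finitely many values, all rational. Let $\Lambda_n$ be the countable set of finitely supported rational probability vectors $(\tau_j)_{j\ge n}$.

We begin with a measurable version of the usual lemma on convex combinations, cf.~\cite{DS}.

\begin{lemma}\label{l5}
Let $S$ and $\Omega$ be measurable spaces, let $m_s$, $s\in S$, be a measurable family of measures of mass $2$ on $\Omega$, and let $a_j\colon S\times\Omega\to[0,1]$ be measurable. Then there are measurable mappings $\tau_n\colon S\to\Lambda_n$ such that the functions $b_n=\sum_j\tau_{n,j}a_j$ satisfy
$$
\|b_{n+1}(s,\cdot)-b_n(s,\cdot)\|_{L^1(m_s)}\le2^{-n}\quad\text{for all $s$ and $n$.}
$$
In particular, for every $s$ they converge $m_s$-almost everywhere.
\end{lemma}

\begin{proof}
Let $d_n(s)$ be the infimum of $\|\sum_j\tau_ja_j(s,\cdot)\|^2_{L^2(m_s)}$ over $\tau\in\Lambda_n$. These measurable functions increase to a function $d\le2$. Put $\eps_n=4^{-n-2}$, and let $N_n(s)$ be the least $N\ge n$ with $d_N(s)>d(s)-\eps_n$. Note that $N_n\le N_{n+1}$. Let $\tau_n(s)$ be the first element of $\Lambda_{N_n(s)}$, in a fixed enumeration, for which the squared norm is less than $d(s)+\eps_n$. The midpoint of $\tau_n$ and $\tau_{n+1}$ lies in $\Lambda_{N_n}$. By the parallelogram identity, $\|b_{n+1}-b_n\|_{L^2}^2\le8\eps_n$. It remains to apply the Cauchy--Schwarz inequality.
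\end{proof}

By Kellerer's theorem \cite{Kel}, a Borel set $E$ with small $\theta_t(E)$ is covered by a set of small measure. We need the cover to be measurable in $t$. The proof combines the scheme of Choquet's capacitability theorem with Lemma~\ref{l1}(ii).

\begin{lemma}\label{l6}
Let $\eps>0$ and $E\in\cT\otimes\cB(C^2)$, with $\theta_t(E_t)\le\eps$ for all $t$. Then there is $N\in\cT\otimes\cB(Z)$ such that, for every $t$, the set $N_t$ covers $E_t$ and $m_t(N_t)\le6\eps$.
\end{lemma}

\begin{proof}
Write $E=\bigcup_\alpha\bigcap_kR_{\alpha|k}$ with a monotone scheme in which each $R_s$ is the product of a set in $\cT$ and a clopen set. This is possible because the sets that admit such a representation along with their complements form a $\sigma$-algebra containing these products. For $|s|=k$, using the coordinatewise order on $\N^k$, put
$$
F^s=\bigcup_{r\le s}R_r,\qquad E^s=\bigcup_{\alpha\colon\alpha|k\le s}\ \bigcap_iR_{\alpha|i}.
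$$
Then $E^\emptyset=E$, $E^s\subset F^s$, $F^{sj}\subset F^s$, and the sets $E^{sj}$ increase to $E^s$ as $j\to\infty$. By K\"onig's lemma, $\bigcap_kF^{\alpha|k}\subset E$ for every $\alpha$. The section $F^s_t$ is clopen and takes finitely many values, each on a set in~$\cT$.

Call $s$ \emph{terminal at $t$} if $F^s_t$ is covered by a clopen set $U\subset Z$ with $m_t(U)\le2\eps$. In this case let $U(t,s)$ be the first such set in a fixed enumeration. Both notions are measurable in $t$.

The sequences that are not terminal at $t$ form a tree, and this tree has no infinite branch. Indeed, suppose that $\alpha$ is one. The set $F_t^{\alpha|k}$ is a union of cells of a finite product partition. The max-flow min-cut theorem gives a measure on it of mass greater than $2\eps$ whose marginals are dominated by $\mu_t'$ and $\nu_t'$. Complete this measure to a plan $\pi_k\in\Pi_t$. A limit point $\pi$ of $\{\pi_k\}$ satisfies $\pi(F^{\alpha|k}_t)\ge2\eps$ for all $k$. Hence $\pi(E_t)\ge2\eps$, a contradiction.

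Let $Q$ be the compact metrizable space of all subsets of the countable set $\{w\in W\colon0\le w\le1\}$. For $c\in Q$ let $a[c]$ be the pointwise supremum of $c\cup\{0\}$. The function $(c,z)\mapsto a[c](z)$ is Borel. Apply Lemma~\ref{l5} with the parameter $(t,c_1,c_2,\dots)\in T\times Q^\N$, the measures $m_t$ and the functions $a[c_j]$. For $k\ge0$ fix $n_k$ with $2^{1-n_k}\le2^{-k-1}\eps$, and put
$$
\Phi_k(t,c_1,c_2,\dots)=\Bigl\{\sum_j\tau_{n,j}w_j\colon n\ge n_k,\ w_j\in c_j\cup\{0\}\Bigr\}\in Q .
$$
The mapping $\Phi_k$ is measurable, since membership of a given function is a countable union of measurable conditions. We have $a[\Phi_k]=\sup_{n\ge n_k}b_n$, and therefore
\begin{equation}\label{up}
\int a[\Phi_k]\,dm_t\le\sup_j\int a[c_j]\,dm_t+2^{-k-1}\eps .
\end{equation}

Consider the following equations for unknowns $c_s\in Q$, indexed by all finite sequences:
$$
c_s=\begin{cases}\{\one_{U(t,s)}\},&\text{$s$ is terminal at $t$},\\ \Phi_{|s|}(t,c_{s1},c_{s2},\dots),&\text{otherwise.}\end{cases}
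$$
By well-founded recursion they have a unique solution for each $t$. The equations are measurable, so by Lemma~\ref{l1}(ii) the solution is measurable in $t$. We claim that
$$
\int a[c_s]\,dm_t\le(2+2^{-|s|})\eps,\qquad a[c_s](\xi)+a[c_s](\eta)\ge1\quad\text{for }(\xi,\eta)\in E^s_t .
$$
This is clear for terminal $s$. Suppose that $s$ is not terminal and the claim holds for all $sj$. The first inequality follows from (\ref{up}). A point $(\xi,\eta)\in E^s_t$ lies in $E^{sj}_t$ for all large $j$, so $b_n(\xi)+b_n(\eta)\ge1$ for all large $n$, which gives the second. The claim follows by induction on the tree. Now take $N_t=\{a[c_\emptyset]\ge1/2\}$.
\end{proof}

It is convenient to encode a pair of functions on $C$ by one function $u$ on $Z$, equal to the first function on $C_1$ and to minus the second on $C_2$. Put
$$
\nabla u(\xi,\eta)=u(\xi)-u(\eta),\qquad \Delta_t(u)=K(t)-\int_{C_1}u\,d\mu'_t+\int_{C_2}u\,d\nu'_t .
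$$
Call $u$ \emph{admissible at $t$} if it is a bounded Borel function and $\nabla u\le H_t$ everywhere. In this case $\Delta_t(u)\ge0$. Adding a constant changes neither admissibility nor $\Delta_t$. If $u$ and $v$ are admissible, then so are $u\vee v=\max(u,v)$ and $u\wedge v=\min(u,v)$, and
\begin{equation}\label{mod}
\Delta_t(u\vee v)+\Delta_t(u\wedge v)=\Delta_t(u)+\Delta_t(v).
\end{equation}

\begin{lemma}\label{l7}
Fix $t$ such that $K(t)<\infty$ and potentials exist. For every $k\in\N$ there is $M\in\N$ such that for every $n\in\N$ some $w\in W$ satisfies
\begin{equation}\label{good}
\Delta_t(w)<2^{-n},\qquad m_t(|w|>M)<2^{-k},\qquad\theta_t(\nabla w>H_t)\le\frac{2^{-n}}{1+\|w\|_\infty}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\varphi,\psi$ be potentials. They need not factor through $f$ and $g$, so we pass to their conditional essential suprema. Put
$$
\varphi^*(\xi)=\sup\{r\in\mathbb Q\colon p_{\{\varphi>r\}}(t,\xi)>0\},
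$$
and define $\psi^*$ in the same way by means of $q$. Then $\varphi\le\varphi^*\circ f$ and $\psi\le\psi^*\circ g$ almost everywhere. For rational $r,r'$ the rectangle $\{\varphi>r\}\times\{\psi>r'\}$ does not meet $\{h_t<r+r'\}$. By (\ref{lift}), for every $\pi\in\Pi_t$ the product $p_{\{\varphi>r\}}q_{\{\psi>r'\}}$ vanishes $\pi$-almost everywhere on $\{H_t<r+r'\}$. Hence
$$
\varphi^*\oplus\psi^*\le H_t\quad\text{$\pi$-almost everywhere, for every }\pi\in\Pi_t .
$$
Let $\pi^0$ be the image of a plan of finite cost. The above inequalities show that $\varphi^*\oplus\psi^*$ is $\pi^0$-integrable, with integral at least $K(t)$. In particular, $\varphi^*$ and $\psi^*$ are finite almost everywhere, and we redefine them by $0$ where they are not. Let $u$ encode this pair.

Choose $M$ with $m_t(|u|>M-2)<2^{-k-1}$. Given $n$, use (\ref{trunc}) to find $R\in\N$ with $\Delta_t(u^R)<2^{-n-1}$. Put $\beta=2^{-n-2}$ and $v=u^R-\beta\one_{C_1}$. Take $w_j\in W$ with $\|w_j\|_\infty\le R+1$ converging to $v$ in $L^1(m_t)$. The first two conditions in (\ref{good}) hold for large $j$. If $|w_j-v|\le\beta/2$ at both $\xi$ and $\eta$, then $\nabla w_j(\xi,\eta)\le\nabla u^R(\xi,\eta)$. Since $\nabla u^R\le H_t$ almost everywhere for every $\pi\in\Pi_t$, we obtain
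$$
\theta_t(\nabla w_j>H_t)\le m_t(|w_j-v|>\beta/2)\to0 .
$$
Thus the third condition also holds for large $j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t4}]
If $h$ is finite, Theorem~D gives potentials on $C\times C$, and their compositions with $f$ and $g$ are potentials on $X\times Y$. By (\ref{trunc}), (b) implies (a). Suppose now that $K$ is measurable.

\emph{Step 1. Measurable approximate solutions.} Let $G(k,M,n,w)$ be the set of all $t$ satisfying (\ref{good}). This set is co-Souslin: the first two conditions are measurable, and the third fails exactly on the projection of a measurable subset of $\Gamma$. Fix $k$. By Lemma~\ref{l7} the co-Souslin sets
$$
\bigcap_n\bigcup_{w\in W}G(k,M,n,w),\qquad M\in\N,
$$
cover $T$. By Lemma~\ref{l1}(i) we can choose a suitable $M=M_k(t)$ measurably. Applying that lemma again for each $n$, we obtain measurable mappings $w_{k,n}\colon T\to W$ with $t\in G(k,M_k(t),n,w_{k,n}(t))$ for all $t$.

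Apply Lemma~\ref{l6} to the part of the set $\{\nabla w>H\}$ lying over $\{t\colon w_{k,n}(t)=w\}$, and let $N$ be the resulting cover. For such $t$ define $u_{k,n}(t,\cdot)$ to be $w$ outside $N_t$, $-\|w\|_\infty$ on $N_t\cap C_1$, and $\|w\|_\infty$ on $N_t\cap C_2$. At points with a coordinate in $N_t$ we have $\nabla u_{k,n}\le0$. Thus $u_{k,n}$ is jointly measurable and admissible at every $t$. Since $m_t(N_t)\le6\cdot2^{-n}/(1+\|w\|_\infty)$, for $k\le n$ we have
$$
\Delta_t(u_{k,n})\le13\cdot2^{-n},\qquad m_t(|u_{k,n}|>M_k)\le7\cdot2^{-k}.
$$

\emph{Step 2. A maximizing sequence bounded in measure.} Define integer-valued measurable functions of $t$ by
$$
L_1=M_1,\qquad c_k=L_k+M_{k+1},\qquad L_{k+1}=c_k+M_{k+1}.
$$
Put $v_{1,n}=u_{1,n}$ and, for $k<n$,
$$
v_{k+1,n}=(u_{k+1,n}-c_k)\vee\bigl(v_{k,n}\wedge(u_{k+1,n}+c_k)\bigr).
$$
The functions $v_n=v_{n,n}$ are admissible, and by (\ref{mod}) we have $\Delta_t(v_n)\le26n2^{-n}$. Let $A_k=\{|u_{k,n}|\le M_k\}$. On $A_k$ we have $|v_{k,n}|\le L_k$. Hence on $A_k\cap A_{k+1}$ we have $|v_{k,n}-u_{k+1,n}|\le c_k$, so that $v_{k+1,n}=v_{k,n}$ there. It follows that $|v_n|\le L_k$ on $A_k\cap\dots\cap A_n$, and
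\begin{equation}\label{tight}
m_t(|v_n|>L_k)\le14\cdot2^{-k}\quad\text{for all }n\ge k .
\end{equation}

\emph{Step 3. Passage to the limit.} Convex combinations of the $v_n$ need not be bounded in measure, so we average their distributions instead. Let $\gamma$ be a probability measure on $\mathbb Q$ that charges every point. Apply Lemma~\ref{l5} to the measures $m_t\otimes\gamma$ and the indicators of the sets $\{(t,z,r)\colon v_j(t,z)\le r\}$. We obtain distribution functions
$$
F_n(t,z,r)=\sum_{j\ge n}\tau_{n,j}(t)\,\one_{\{v_j(t,z)\le r\}},\qquad r\in\mathbb R.
$$
For every $t$ and $m_t$-almost every $z$ they converge at all rational $r$ to a limit $F(t,z,r)$. By (\ref{tight}),
$$
\int\bigl[1-F(t,z,L_k)+F(t,z,-L_k-1)\bigr]\,m_t(dz)\le14\cdot2^{-k}.
$$
Hence for almost every $z$ no mass escapes to infinity, and the distributions converge weakly to a probability distribution on $\mathbb R$. For such $z$ the quantiles
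$$
\chi_n(t,z,s)=\min\{r\colon F_n(t,z,r)\ge s\},\qquad 0<s<1,
$$
converge for almost all $s$ and are bounded uniformly in $n$ and $s\in[1/3,2/3]$. Therefore the jointly measurable functions
$$
\bar v_n(t,z)=3\int_{1/3}^{2/3}\chi_n(t,z,s)\,ds
$$
converge to a finite limit $m_t$-almost everywhere, for every $t$.

The inequalities $v_j(t,\xi)\le v_j(t,\eta)+H_t(\xi,\eta)$, valid for all $j$, imply the same inequality for the quantiles. Thus every $\chi_n(t,\cdot,s)$ is admissible at $t$, and so is $\bar v_n(t,\cdot)$. Since $\int_0^1\chi_n\,ds=\sum_j\tau_{n,j}v_j$ and $\Delta_t\ge0$ on admissible functions,
$$
0\le\Delta_t(\bar v_n)\le3\int_0^1\Delta_t(\chi_n(t,\cdot,s))\,ds=3\sum_{j\ge n}\tau_{n,j}(t)\Delta_t(v_j)\to0 .
$$

Put $\varphi'=\lim_n\bar v_n$ on $T\times C_1$ and $\psi'=-\lim_n\bar v_n$ on $T\times C_2$ wherever a finite limit exists, and let both functions be $-\infty$ elsewhere. They are jointly measurable, and $\varphi'_t\oplus\psi'_t\le H_t$ everywhere. Let $\pi\in\Pi_t$ have finite cost. Fatou's lemma for the nonnegative functions $H_t-\nabla\bar v_n$ gives
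$$
\int\varphi'_t\oplus\psi'_t\,d\pi\ge K(t),
$$
and the opposite inequality follows from (\ref{trunc}). Hence $\varphi(t,x)=\varphi'(t,f(x))$ and $\psi(t,y)=\psi'(t,g(y))$ are the required functions.
\end{proof}

\section{Examples}

In this short section we show that the hypotheses on $h$ and $\nu_t$ cannot be dropped even for a Polish space $T$, where $\hT=\cB(T)$. In the first two examples $T=\N^\N$, $X=Y=\bS$, $\mu_t=\nu_t=\lambda$, and $h(t,x,y)=b(t,y-x)$ for a bounded Borel function $b$. As observed in \cite{Ton}, the plans induced by rotations then give $K(t)=\inf_sb(t,s)$. We identify $\N^\N$ with the set of irrational points of $\bS$, so that closed subsets of $T\times\N^\N$ become $G_\delta$-sets in $T\times\bS$.

\begin{example}
In Theorem~\ref{t3} one cannot replace $F_\sigma$ by $G_\delta$, or the first Baire class by the second. This is essentially the example from \cite{Ton}. Take a closed set $B\subset T\times\N^\N$ whose projection $A$ to $T$ is not Borel, and let $b=1-\one_B$. Then $h$ is of the second Baire class and all sets $\{h<c\}$ are $G_\delta$-sets. However, $K=1-\one_A$ is not Borel.
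\end{example}

\begin{example}
The selection of plans in Theorem~\ref{t1} fails for upper semicontinuous cost functions, even if $K\equiv0$ and the minimum is attained for every $t$. Take a closed set $B\subset T\times\N^\N$ with nonempty sections that contains no graph of a Borel mapping on $T$ \cite[Exercise~18.17]{Kech}. Write its complement in $T\times\bS$ as a union of closed sets $F_n$, and let $b=\sum_n2^{-n}\one_{F_n}$. Then $h$ is jointly upper semicontinuous, $K\equiv0$, and the rotation by any $s\in B_t$ is optimal.

Suppose that $\sigma_t$ is a Borel family of optimal plans. Their images under $(x,y)\mapsto y-x$ form a Borel family of probability measures concentrated on the sections $B_t$. By the theorem of Blackwell and Ryll-Nardzewski (\cite{BR}, \cite[Corollary~18.7]{Kech}), $B$ then contains the graph of a Borel mapping, a contradiction. Thus the analogue of Theorem~\ref{t4} for plans is false.
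\end{example}

\begin{example}
The Radon property cannot be omitted. A Hamel basis gives a dense subgroup $G\subset\bS$ of countably infinite index. It is not Lebesgue measurable and has outer measure~$1$. Let $T=\bS$ and $X=Y=G$, let both marginals be the trace of $\lambda$ on $G$, and let $h$ be the indicator of the open set $\{y-x\ne t\}$. For $t\in G$ the rotation by $t$ has cost zero, and for $t\notin G$ we have $h_t\equiv1$. Hence $K=1-\one_G$ is not even Lebesgue measurable.
\end{example}

\end{document}
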